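\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dD}{\dot{\Delta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\Large\bf A short proof of global well-posedness for the 3D inhomogeneous incompressible Navier-Stokes equations with density-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
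\maketitle

{\bf Abstract:} Niu and Wang \cite{NW} proved that the 3D inhomogeneous incompressible Navier-Stokes system with density-dependent viscosity is globally well-posed when the initial velocity lies in $\dot H^{-2\delta}$ and is small in $\dot B^{-1+3/p}_{p,1}$, $1<p\le 9/2$, with no smallness condition on the density. We give a short, self-contained proof. It rests on one linear estimate, uniform in time, for the Stokes system with time-independent density and viscosity. Existence and uniqueness then follow from a single contraction argument, and the decay estimates are derived afterwards. The proof covers $1<p<6$ and uses the $\dot H^{-2\delta}$ assumption only for the decay.

\vskip0.3cm
{\bf Key Words:} Inhomogeneous Navier-Stokes system, Maximal regularity, Critical spaces, Time-decay estimates.

{\bf AMS Subject Classification:} 35Q30, 76D03.

\section{Introduction}

We consider the Cauchy problem
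\begin{equation}\label{INS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\qquad (t,x)\in\R^+\times\R^3,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\dv(2\mu(\rho)\DD u)+\nabla\pi=0,\\
\dv u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
for the density $\rho$, velocity $u$ and pressure $\pi$ of an incompressible fluid with viscosity $\mu(\rho)$. Here $\DD u$ is the symmetric part of the Jacobian matrix $Du=(\partial_ju_i)$.

Global weak solutions go back to Kazhikhov \cite{Kaz} for constant viscosity and to Lions \cite{Lions} in general. Global strong solutions with large variations of the viscosity were obtained by Huang-Wang \cite{HW} in bounded domains and by He-Li-L\"u \cite{HLL} in $\R^3$. These two works allow vacuum, and the velocity is small in a subcritical Sobolev norm.

The change $(\rho,u)\mapsto(\rho,\lambda u)(\lambda^2t,\lambda x)$ preserves \eqref{INS}, as well as the norm of $(\rho_0-1,u_0)$ in $\cA_q\times\cB_p$, where
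\[
\cA_q\stackrel{\rm def}{=}\dot B^{3/q}_{q,1}(\R^3),\qquad \cB_p\stackrel{\rm def}{=}\dot B^{-1+3/p}_{p,1}(\R^3).
\]
For constant viscosity and nearly constant density, the theory in such critical spaces began with Danchin \cite{D03}, and Danchin-Mucha \cite{DM} recast it as a fixed point problem in Lagrangian coordinates. Abidi-Gui-Zhang \cite{AGZ12,AGZ13} allowed large density variations. Xu \cite{Xu1} did so in the Lagrangian framework, through a maximal regularity estimate in $\cB_2$ that is uniform in time.

For variable viscosity, the global results of Abidi \cite{A07} and Abidi-Zhang \cite{AZ} require $\mu(\rho_0)$ to be nearly constant. Burtea \cite{Bur} proved local well-posedness for $6/5<p<4$ without this restriction, using a linear estimate whose constant grows exponentially in time. Global well-posedness without any smallness of the density is due to Niu and Wang, in \cite{NW2} for $p=2$ and in \cite{NW} for $1<p\le9/2$. Our purpose is to give a simpler proof of the main theorem of \cite{NW}.

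The difficulty is that the regularity of $u$ depends on $\|\nabla\mu(\rho)\|_{L^r}$, which in turn depends on $\int_0^\infty\|\nabla u\|_{L^\infty}dt$. In \cite{NW} this integral is controlled through time decay. The argument starts from the local theory of \cite{QQ}, propagates the $\dot H^{-2\delta}$ norm by commutator and pressure estimates, and compares $u$ with a solution of the classical Navier-Stokes equations. It then closes a bootstrap on a hierarchy of weighted energy estimates, and finally returns to Besov spaces.

We need none of these steps. In Lagrangian coordinates the density and viscosity do not depend on time, and the integral is controlled directly by a linear estimate (Proposition \ref{linear}). Two observations make its proof short. First, since $\mu(\rho_0)-1\in L^2$, the velocity gradient in the stationary Stokes problem differs from the one for viscosity $1$ by an $L^2$ function. This gives an elliptic estimate with no lower-order term, and so nothing grows in time when $p=2$. Second, up to terms containing a gradient of a coefficient, the Stokes system reduces to a scalar heat equation. The usual product law then transfers the estimate from $p=2$ to every $p\in(1,6)$.

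Decay is proved last. The $L^2$ rate follows from the energy identity and Duhamel's formula. The rates for derivatives follow by applying the existence result again at a late time.

As in \cite{NW}, we assume throughout that $\dv u_0=0$ and
\begin{equation}\label{standing}
\rho_0\ge\underline\rho>0,\qquad 0<\underline\mu\le\mu(\rho_0)\le\overline\mu,\qquad \mu\in W^{3,\infty}(\R^+),\qquad \mu(1)=1.
\end{equation}
For $0<T\le\infty$, let $E_p(T)$ be the Banach space of pairs $(u,\pi)$ with $u\in\mathcal C_b([0,T);\cB_p)$ and
\[
\|(u,\pi)\|_{E_p(T)}\stackrel{\rm def}{=}\|u(0)\|_{\cB_p}+\|\partial_tu\|_{L^1(0,T;\cB_p)}+\|(\nabla u,\pi)\|_{L^1(0,T;\cA_p)}<\infty,
\]
and put $E_p=E_p(\infty)$. This norm controls $u$ in $L^\infty(\cB_p)\cap L^2(\cA_p)\cap L^1(\dot B^{1+3/p}_{p,1})$. A \emph{strong solution} is a distributional solution with $\rho$ bounded and $(u,\pi)\in E_p(T)$ for every finite $T$. This class contains the uniqueness class of the local theory used in \cite{NW}.

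\begin{Theorem}\label{main}
Let $1<p<6$, $1\le q\le\min\{p,2\}$, $\frac1q\le\frac1p+\frac13$, $3<r<\infty$ and $\frac12<\delta<\frac34$. Suppose that
\[
\rho_0-1\in B^{3/q}_{q,1},\qquad \nabla\mu(\rho_0)\in L^r,\qquad u_0\in\dot B^{-1+3/p}_{p,1}.
\]
There are $\varepsilon,C>0$, depending only on the exponents, the bounds in \eqref{standing}, $\|\rho_0-1\|_{B^{3/q}_{q,1}}$ and $\|\nabla\mu(\rho_0)\|_{L^r}$, such that the following holds if $\|u_0\|_{\cB_p}\le\varepsilon$.

{\rm(i)} System \eqref{INS} has a unique global strong solution. It satisfies
\[
\rho-1\in\mathcal C_b(\R^+;B^{3/q}_{q,1}),\qquad u\in\mathcal C_b(\R^+;\dot B^{-1+3/p}_{p,1})\cap L^1(\R^+;\dot B^{1+3/p}_{p,1}),
\]
and $\|(u,\pi)\|_{E_p}\le C\|u_0\|_{\cB_p}$.

{\rm(ii)} Let also $u_0\in\dot H^{-2\delta}$, and put $N=1+\|u_0\|_{\dot H^{-2\delta}}$. There is $t_*>0$, depending only on $N$ and the quantities above, such that for $t\ge t_*$
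\begin{equation}\label{decay}
\|u(t)\|_{L^2}+t^{1/2}\|\nabla u(t)\|_{L^2}+t\|u_t(t)\|_{L^2}+t\|\nabla u_t\|_{L^2(t,2t;L^2)}\le CNt^{-\delta}.
\end{equation}
For each $\delta_-<\delta$, the quantity
\begin{equation}\label{Dt}
\begin{aligned}
\mathcal D(t_0)={}&\sup_{t\ge t_0}\big(t^{2\delta}\|u\|_{L^2}^2+t\|\nabla u\|_{L^2}^2+t^2\|u_t\|_{L^2}^2\big)\\
&+\int_{t_0}^\infty\big(t^{2\delta_-}\|\nabla u\|_{L^2}^2+t\|u_t\|_{L^2}^2+t^2\|\nabla u_t\|_{L^2}^2\big)\,dt
\end{aligned}
\end{equation}
is bounded at $t_0=t_*$ in terms of $C$, $N$, $\delta$ and $\delta_-$, and tends to $0$ as $t_0\to\infty$.
\end{Theorem}

\begin{Remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{NW}. That theorem assumes in addition $p\le\frac92$, $1-\frac2p\le\frac1q$ and $r<9$. Its threshold depends on $\|u_0\|_{\dot H^{-2\delta}}$, and its $L^1$ bound is local in time. Its decay estimate is a bound on $\mathcal D(t_0)$ for some $t_0>0$, which by {\rm(ii)} holds with any prescribed positive constant.
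\end{Remark}

\begin{Remark}
The Lagrangian fixed point scheme is that of \cite{DM}. The closest earlier linear results are those of Xu and Burtea. Proposition \ref{linear} for $p=2$ and constant viscosity, and the conclusion of Lemma \ref{helm}, are in \cite{Xu1}. Lemmas \ref{semi} and \ref{scalar} are versions of the Da Prato-Grisvard argument \cite{DG} as used in \cite{Xu1,Xu2}. Burtea \cite{Bur} exploited, in commutator form, the cancellations that we use to change the exponent $p$. None of these linear results is assumed here. Besides basic Besov space and heat equation theory, we quote only the classical estimates \eqref{DGM} and \eqref{Stein}.
\end{Remark}

\textbf{Notations.} We write $\|\cdot\|_k$ for the norm of $L^k(\R^3)$ and $k'$ for the conjugate exponent. The Leray projector is $\PP$, and $\QQ=I-\PP$. For a matrix field, $(\dv S)_i=\partial_jS_{ij}$. We set $\dot u=u_t+u\cdot\nabla u$. Time norms are over $\R^+$ unless stated otherwise, and $a\lesssim b$ means $a\le Cb$.

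Section 2 recalls some facts on Besov spaces and proves two elliptic estimates. Section 3 treats the linearized system, and Section 4 proves Theorem \ref{main}.

\section{Littlewood-Paley theory and preliminary estimates}

\subsection{Basic facts on Besov spaces}

We use the dyadic blocks $\dD_j$ and the Besov spaces of \cite[Chapter 2]{BCD}. For $1\le m<\infty$, the spaces $\cA_m$ and $\cB_m$ increase with $m$, $\cA_m$ is an algebra of bounded continuous functions, and $\|\nabla a\|_{\cB_m}\approx\|a\|_{\cA_m}$. Smooth homogeneous Fourier multipliers of degree $0$ preserve both spaces, and those of degree $-1$ map $\cB_m$ to $\cA_m$. We have $\cB_2\subset L^3$ and, for $q\le2$,
\[
B^{3/q}_{q,1}=L^q\cap\cA_q\subset B^{3/2}_{2,1}\subset H^1\cap W^{1,3}\cap L^\infty .
\]
We also use interpolation between Besov norms, and
\begin{equation}\label{interp}
\|f\|_{\dot B^s_{m,1}}\lesssim\|f\|_m^{1-s/k}\|\nabla^kf\|_m^{s/k},\qquad 0<s<k.
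\end{equation}

Bony's decomposition and Bernstein's inequality give the standard product law
\begin{equation}\label{prod}
\|ab\|_{\dot B^s_{m,1}}\lesssim\|a\|_{\cA_l}\|b\|_{\dot B^s_{m,1}}\quad\mbox{if}\quad-3\min\{\tfrac1l,\tfrac1{m'}\}<s\le3\min\{\tfrac1l,\tfrac1m\}.
\end{equation}
By interpolation, $\cA_2$ also acts on $\dot H^s$ for $|s|<\frac32$. The case of \eqref{prod} used most often is
\begin{equation}\label{AB}
\cA_l\cdot\cB_m\subset\cB_m\quad\mbox{if}\quad-\tfrac3l<\tfrac3m-1\le\tfrac3l.
\end{equation}
Thus, for $p<6$, the algebra $\cA_p$ acts on both $\cB_p$ and $\cB_2$. Applying \eqref{interp} with $k=1$ to $a\dD_jb$, using $\|\dD_jb\|_6\lesssim2^j\|\dD_jb\|_2$, and summing over $j$, we also get
\begin{equation}\label{mult}
\|ab\|_{\cB_2}\lesssim(\|a\|_\infty+\|\nabla a\|_3)\|b\|_{\cB_2}.
\end{equation}

If $F\in W^{k,\infty}$, $F(0)=0$ and $3/m<k$, then $\|F(a)\|_{\cA_m}$ is bounded in terms of $\|a\|_{\cA_m}$. For $m>3$ this follows from the characterization by finite differences. For $m\le3$ it follows by induction on $k$: apply \eqref{AB} to $F'(a)\nabla a$, with $l\ge m$ chosen so that $\frac3m-1\le\frac3l<k-1$.

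The following lemma is standard (compare \cite{Vis,DM}).

\begin{Lemma}\label{comp}
Let $1<p<6$ and $1\le m<\infty$. Let $X$ be a volume-preserving $C^1$ diffeomorphism of $\R^3$ with $DX$ and $A=(DX)^{-1}$ bounded.

{\rm(a)} The maps $f\mapsto f\circ X^{\pm1}$ are bounded on $\dot B^s_{m,1}$ for $|s|<1$.

{\rm(b)} If $A-I\in\cA_p$, then $f\mapsto f\circ X^{-1}$ is also bounded for $1\le s\le\min\{\frac3m,1+\frac3p\}$.

The bounds depend on $X$ only through the norms just mentioned. If these norms stay bounded and $X-{\rm Id}$ varies continuously in $L^\infty$ (and $A-I$ in $\cA_p$, for {\rm(b)}), the operators vary strongly continuously.
\end{Lemma}

\begin{proof}
We have $\|\dD_k((\dD_jf)\circ X^{\pm1})\|_m\lesssim2^{-|j-k|}\|\dD_jf\|_m$. For $k\ge j$ this is Bernstein's inequality. For $k<j$ it follows by duality, because the two compositions are transposes of each other. Summation gives (a), and dominated convergence gives the continuity.

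The identity $\nabla(f\circ X^{-1})=(A^T\nabla f)\circ X^{-1}$ and \eqref{prod} carry both properties from $s-1$ to $s$. The only exception is $m=s=1$, where we interpolate between $s=\frac12$ and $s=\frac32$.
\end{proof}

\subsection{Regularity results}

Until the end of Section 3, we fix $1<p<6$ and $3<r<\infty$, and put $p_*=\min\{p,2\}$. The functions $\varrho$ and $\nu$ depend on $x$ only and satisfy, for some $M\ge1$,
\begin{equation}\label{H}
\varrho,\nu\ge M^{-1},\qquad\|(\varrho-1,\nu-1)\|_{B^{3/p_*}_{p_*,1}}+\|\nabla\nu\|_r\le M.
\end{equation}
Constants depend only on $p$, $r$ and $M$. Put $\kappa=\nu/\varrho$. By Section 2.1, each of $\varrho^{\pm1}$, $\nu^{\pm1}$, $\kappa^{\pm1}$ is bounded in $1+\cA_{p_*}$.

We use the local boundedness theorem \cite[Theorem 8.17]{GT}. If $a$ is measurable, $0<c\le a\le c^{-1}$, and $\pi\in H^1_{loc}(\R^3)$ solves $\dv(a\nabla\pi)=\dv F$, then
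\begin{equation}\label{DGM}
\|\pi\|_\infty\le C(c)\big(R^{-1/2}\|\pi\|_6+R^{1/2}\|F\|_6\big)\qquad\mbox{for all }R>0.
\end{equation}

\begin{Lemma}\label{helm}
There is a bounded linear map $f\mapsto(w,\pi)$ from $\cB_2$ to $\cB_2\times\cA_2$ such that $f=\varrho w+\nabla\pi$ and $\dv w=0$.
\end{Lemma}

\begin{proof}
By summing over dyadic blocks, we may assume that $f$ has frequencies of size $2^j$. Let $a=1/\varrho$, let $\pi\in\dot H^1$ be the Lax-Milgram solution of $\dv(a\nabla\pi)=\dv(af)$, and put $w=a(f-\nabla\pi)$. Then $\|\pi\|_6\lesssim\|f\|_2$, so \eqref{DGM} with $R=2^{-j}$ gives
\[
\|\pi\|_\infty\lesssim2^{j/2}\|f\|_2\approx\|f\|_{\cB_2}.
\]
Since $w+\nabla(a\pi)=af+\pi\nabla a$ in $L^2$, we have
\[
w=\PP(af+\pi\nabla a),\qquad\nabla\pi=f-\varrho w.
\]
As $\nabla a\in L^3$, these formulas give $\|\nabla\pi\|_3\lesssim\|f\|_{\cB_2}$. Now \eqref{mult} bounds $\pi\nabla a$ in $\cB_2$, and the same formulas bound $w$ and $\nabla\pi$ in $\cB_2$.
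\end{proof}

The next lemma is the only step of the linear theory that uses $\nabla\nu\in L^r$. No norm of $z$ appears on the right-hand side of its estimate.

\begin{Lemma}\label{stokes}
Let $z\in H^1$ and $F\in L^2\cap\cB_2$ satisfy $\dv z=0$ and $-\PP\dv(2\nu\DD z)=\PP F$. Then $-\dv(2\nu\DD z)+\nabla\pi=F$ for some $\pi$, and
\[
\|(\nabla z,\pi)\|_{\cA_2}\lesssim\|F\|_{\cB_2}.
\]
\end{Lemma}

\begin{proof}
Absorbing $\QQ F$ into the pressure, we may assume that $F=\PP F$. Then $F\in\dot H^{-1}$ and $\pi=\Delta^{-1}\dv\dv(2\nu\DD z)\in L^2$. Normalize so that $\|F\|_{\cB_2}\le1$, and put $W=(Dz,\pi/\nu)$.

\medskip\noindent\textbf{Step 1.} The bound in $L^2+L^\infty$.

Let $U=(-\Delta)^{-1}F\in\dot H^1$. Then $\|\nabla U\|_\infty\lesssim\|\nabla U\|_{\cA_2}\lesssim1$, and
\[
-\dv(2\nu\DD(z-U))+\nabla\pi=\dv(2(\nu-1)\DD U).
\]
Testing with $z-U$, and then solving for $\pi$, we find
\[
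\|\nabla(z-U)\|_2+\|\pi\|_2\lesssim\|\nu-1\|_2\|\nabla U\|_\infty\lesssim1.
\]
Hence $\|W\|_{L^2+L^\infty}\lesssim1$.

\medskip\noindent\textbf{Step 2.} The bound in $L^\infty$.

The field $b=\nabla\nu/\nu$ is bounded in $L^2\cap L^r\cap\cB_2$. Dividing the equation by $\nu$ gives
\[
-\Delta z+\nabla(\pi/\nu)=F/\nu+Wb,\qquad Wb\stackrel{\rm def}{=}2(\DD z)b-(\pi/\nu)b.
\]
Let $\cS$ map a force to the velocity gradient and pressure of the stationary Stokes system with viscosity $1$. It is a Fourier multiplier of degree $-1$, with kernel bounded by $C|x|^{-2}$. Since $W\in L^2$ and the force lies in $L^2+L^{6/5}$,
\begin{equation}\label{W}
W=\cS(F/\nu)+\cS(Wb),\qquad\|\cS(F/\nu)\|_{\cA_2}\lesssim1.
\end{equation}

Let $V\in L^k$ with $2\le k\le\infty$, and apply the inequalities of H\"older and Young to $\cS(Vb)$. The part of the kernel in $|x|>1$ lies in $L^2\cap L^\infty$, and $b\in L^2$, so it contributes an $L^\infty$ function. The part in $|x|\le1$ lies in $L^\beta$ for all $1\le\beta<\frac32$, and $b\in L^r$, so it contributes an $L^{\tilde k}$ function, where
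\[
1/\tilde k=\max\{1/k-\gamma,0\},\qquad\gamma=\tfrac12\big(\tfrac13-\tfrac1r\big)>0.
\]
Thus \eqref{W} improves a bound on $W$ in $L^k+L^\infty$ to one in $L^{\tilde k}+L^\infty$. Starting from Step 1, we reach $\|W\|_\infty\lesssim1$ after a number of steps depending only on $r$.

\medskip\noindent\textbf{Step 3.} The bound in $\cA_2$.

Now $Wb$ is bounded in $L^3$, so \eqref{W} gives $\|\nabla W\|_3\lesssim1$. By \eqref{mult}, $Wb$ is then bounded in $\cB_2$, and \eqref{W} gives $\|W\|_{\cA_2}\lesssim1$.
\end{proof}

\section{Well-posedness of the linearized system}

This section solves
\begin{equation}\label{LS}
\varrho\,\partial_tu-\dv(2\nu\DD u)+\nabla\pi=f,\qquad\dv u=\dv R,\qquad u|_{t=0}=u_0,
\end{equation}
with a bound independent of the time interval.

\begin{Proposition}\label{linear}
Assume \eqref{H}, and let $0<T\le\infty$, $\dv u_0=0$ and $R|_{t=0}=0$. If the right-hand side below is finite, then \eqref{LS} has a unique solution in $E_p(T)$, and
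\[
\|(u,\pi)\|_{E_p(T)}\le C(p,r,M)\big(\|u_0\|_{\cB_p}+\|(f,\partial_tR)\|_{L^1(0,T;\cB_p)}+\|\dv R\|_{L^1(0,T;\cA_p)}\big).
\]
\end{Proposition}

Both here and in Lemma \ref{scalar}, \emph{uniqueness follows from existence with the stated bound}, by the method of continuity. The coefficients $1+\theta(\varrho-1)$ and $1+\theta(\nu-1)$, $0\le\theta\le1$, satisfy \eqref{H}. They define a Lipschitz family of bounded operators from solutions to data (for \eqref{LS}, restrict to solenoidal $u$). Each operator is onto, with a uniform bound $C$ for some preimage, so whenever it is injective its inverse has norm at most $C$. Invertibility therefore spreads in steps of fixed length from the constant coefficient case $\theta=0$ to $\theta=1$.

\begin{Lemma}\label{semi}
Let $0<s<2$, and let $Y$ be $L^p$ or its solenoidal subspace. Let $e^{-t\cG}$ be an analytic semigroup on $Y$ with $\|e^{-t\cG}\|+\|t\cG e^{-t\cG}\|\lesssim1$. Assume that $Y\cap W^{2,p}\subset D(\cG)$ and
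\[
\|\cG y\|_p\lesssim\|\nabla^2y\|_p\ \mbox{ on }Y\cap W^{2,p},\qquad\|y\|_{\dot B^s_{p,1}}\lesssim\|y\|_p^{1-s/2}\|\cG y\|_p^{s/2}\ \mbox{ on }D(\cG).
\]
Let $z_0$ and $g$ have their dyadic blocks in $Y$. Then the solutions of $\partial_tz_j+\cG z_j=\dD_jg$, $z_j(0)=\dD_jz_0$ satisfy
\[
\sum_j\|(\partial_tz_j,\cG z_j)\|_{L^1(\dot B^s_{p,1})}\lesssim\|z_0\|_{\dot B^s_{p,1}}+\|g\|_{L^1(\dot B^s_{p,1})}.
\]
\end{Lemma}

\begin{proof}
If $y\in Y$ has frequencies of size $2^j$, then
\[
\|\cG e^{-t\cG}y\|_p+t\|\cG^2e^{-t\cG}y\|_p\lesssim\|\cG e^{-t\cG/2}y\|_p\lesssim\min\{4^j,t^{-1}\}\|y\|_p.
\]
Consequently
\[
\int_0^\infty\|\cG e^{-t\cG}y\|_{\dot B^s_{p,1}}dt\lesssim\|y\|_p\int_0^\infty t^{-s/2}\min\{4^j,t^{-1}\}\,dt\lesssim2^{js}\|y\|_p.
\]
Insert this in Duhamel's formula for $z_j$ and sum over $j$.
\end{proof}

We first apply the lemma to a scalar equation. By Stein's theorem \cite[Chapter III]{Stein} (see also \cite[Section 1.4]{Dav}), a self-adjoint semigroup $e^{-t\cG}$ on $L^2$ of a $\sigma$-finite measure space that is contractive on every $L^k$, $1\le k\le\infty$, is analytic on $L^p$ for $1<p<\infty$, with
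\begin{equation}\label{Stein}
\|t\cG e^{-t\cG}\|_{L^p\to L^p}\le C(p).
\end{equation}

\begin{Lemma}\label{scalar}
Let $s\in\{\frac3p-1,\frac3p\}$ with $0<s<2$. For $z_0\in\dot B^s_{p,1}$ and $g\in L^1(\dot B^s_{p,1})$, the problem $\partial_tz-\kappa\Delta z=g$, $z(0)=z_0$ has a unique solution $z\in\mathcal C_b(\dot B^s_{p,1})$ with $\partial_tz,\Delta z\in L^1(\dot B^s_{p,1})$, and
\[
\|(\partial_tz,\Delta z)\|_{L^1(\dot B^s_{p,1})}\lesssim\|z_0\|_{\dot B^s_{p,1}}+\|g\|_{L^1(\dot B^s_{p,1})}.
\]
\end{Lemma}

\begin{proof}
The operator $\cG=-\kappa\Delta$ is associated with the Dirichlet form $\int|\nabla z|^2dx$ on $L^2(dx/\kappa)$. Its semigroup is therefore contractive on every $L^k(dx/\kappa)$ \cite[Section 1.3]{Dav}, and \eqref{Stein} applies. The domain in $L^p$ contains $C_c^\infty$, hence $W^{2,p}$. Conversely, testing against $C_c^\infty$ shows that $\Delta y=-\cG y/\kappa$ for each $y$ in the domain.

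Thus $\|\cG y\|_p\approx\|\nabla^2y\|_p$, and the hypotheses of Lemma \ref{semi} follow from \eqref{interp}. Since $1/\kappa$ acts on $\dot B^s_{p,1}$, the sum $z=\sum_jz_j$ is the required solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
The norm of $(\QQ R,0)$ in $E_p(T)$ is bounded by the data. Subtracting it, we may take $R=0$. Extending $f$ by zero, we may take $T=\infty$. It remains to construct a solution with the stated bound.

\medskip\noindent\textbf{Case 1.} $p=2$.

By Lemma \ref{helm}, we may assume that $f=\varrho g$ with $g\in L^1(\cB_2)$ solenoidal. Let $Y$ be the solenoidal subspace of $L^2(\varrho\,dx)$. Let $\cG$ be the nonnegative self-adjoint operator on $Y$ associated with the form $\int2\nu|\DD y|^2dx$ on $Y\cap H^1$. The spectral theorem gives the semigroup bounds of Lemma \ref{semi}. For $y\in Y\cap H^2$,
\[
\|\cG y\|_2\lesssim\|\dv(2\nu\DD y)\|_2\lesssim\|\nabla^2y\|_2+\|\nabla\nu\|_3\|\nabla y\|_6\lesssim\|\nabla^2y\|_2.
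\]
For $y\in D(\cG)$ we have $\|\nabla y\|_2^2\lesssim\|y\|_2\|\cG y\|_2$, so \eqref{interp} gives $\|y\|_{\cB_2}\lesssim\|y\|_2^{3/4}\|\cG y\|_2^{1/4}$.

Hence Lemma \ref{semi} applies with $s=\frac12$ and $z_0=u_0$. Lemma \ref{stokes} with $F=\varrho\,\cG z_j(t)$ provides pressures $\pi_j$ such that $\|(\nabla z_j,\pi_j)\|_{\cA_2}\lesssim\|\cG z_j\|_{\cB_2}$ for almost every $t$. The series $\sum_j(z_j,\pi_j)$ converges in $E_2$ to a solution with the required bound.

\medskip\noindent\textbf{Case 2.} $2<p<6$.

Write $u_0=\curl\psi_0$ and $f/\varrho=\curl g+\nabla h$, with $\psi_0\in\cA_p$ and $g,h\in L^1(\cA_p)$ bounded by the data. Use Lemma \ref{scalar} with $s=3/p$ to solve
\[
\partial_t\psi-\kappa\Delta\psi=g,\qquad\psi(0)=\psi_0,
\]
and put $U=\curl\psi$. Then $(U,\varrho h)$ is bounded in $E_p$, $\dv U=0$, $U(0)=u_0$, and
\[
\varrho\,\partial_tU-\dv(2\nu\DD U)+\nabla(\varrho h)-f=\varrho\nabla\kappa\times\Delta\psi-2(\DD U)\nabla\nu+h\nabla\varrho.
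\]
Each term on the right is the product of an element of $\cB_2$ and an element of $L^1(\cA_p)$. By \eqref{AB}, the right-hand side is bounded in $L^1(\cB_2)$. Case 1 removes it by a correction in $E_2\subset E_p$ with zero initial value.

\medskip\noindent\textbf{Case 3.} $1<p<2$.

Case 1 gives a solution in $E_2$. Suppose that it is bounded in $E_l$, where $p<l\le2$ and $\frac3p-1\le\frac3l$. Dividing the equation by $\varrho$, we get
\[
\partial_tu-\kappa\Delta u+\nabla(\pi/\varrho)=f_1\stackrel{\rm def}{=}\varrho^{-1}\big(f+2(\DD u)\nabla\nu\big)+\pi\nabla(\varrho^{-1}).
\]
Since $\kappa\Delta u=\nabla\kappa\times\curl u-\curl(\kappa\curl u)$, applying $\QQ$ yields
\[
\nabla(\pi/\varrho)=\QQ(f_1+\nabla\kappa\times\curl u).
\]
The gradients of the coefficients lie in $\cB_p$, and $\nabla u,\pi\in L^1(\cA_l)$. By \eqref{AB}, both $f_1$ and $\nabla(\pi/\varrho)$ are bounded in $L^1(\cB_p)$. Lemma \ref{scalar} (existence in $\cB_p$ and uniqueness in $\cB_l$) now bounds $(u,\pi)$ in $E_p$.

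For $p\ge\frac65$ take $l=2$. This covers $p=\frac32$, so for $p<\frac65$ we can take $l=\frac32$.
\end{proof}

\section{Global well-posedness of (\ref{INS})}

We now assume the hypotheses of Theorem \ref{main}, with $\varepsilon\le1$, and constants have the dependence stated there. By Section 2.1, $\varrho=\rho_0$ and $\nu=\mu(\rho_0)$ satisfy \eqref{H}.

\subsection{Existence, uniqueness and smoothing}

\begin{Proposition}\label{exist}
If $\varepsilon$ is small enough, Theorem \ref{main}\,{\rm(i)} holds. Moreover, $\|\rho(t)-1\|_{B^{3/q}_{q,1}}+\|\nabla\mu(\rho(t))\|_r\lesssim1$ for all $t$, and
\begin{equation}\label{smooth}
\sup_{t>0}\big(\|u\|_{\cB_p}+t\|\nabla u\|_{\cA_p}+t\|\dot u\|_{\cB_p}\big)+\int_0^\infty t\|\nabla\dot u\|_{\cA_p}\,dt\lesssim\|u_0\|_{\cB_p}.
\end{equation}
\end{Proposition}

\begin{proof}
\textbf{Step 1.} The Lagrangian system.

For $(v,Q)\in E_p(T)$, put $X(t,y)=y+\int_0^tv(\tau,y)\,d\tau$ and let $A$ be the adjugate matrix of $DX$. The Lagrangian form of \eqref{INS} is
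\begin{equation}\label{Lag}
\rho_0\partial_tv=\dv\Big(\big[\nu(Dv\,A+A^TDv^T)-QI\big]A^T\Big),\qquad\dv(Av)=0,\qquad v(0)=u_0.
\end{equation}
This is \eqref{LS} for $(v,Q)$, with $f=\dv\Sigma$ and $R=(I-A)v$, where
\[
\Sigma=\big[\nu(Dv\,A+A^TDv^T)-QI\big]A^T-\big[2\nu\DD v-QI\big].
\]
Using Piola's identity $\dv A^T=0$ for the second formula, we have
\[
\partial_tR=(I-A)\partial_tv-(\partial_tA)v,\qquad\dv R=\tr((I-A)Dv).
\]
The matrix $A-I$ is a polynomial without constant term in $\int_0^tDv\,d\tau$, and the algebra $\cA_p$ acts on $\cB_p$. Hence $(v,Q)\mapsto(\Sigma,\partial_tR,\dv R)$ is a continuous polynomial map from $E_p(T)$ to $L^1(0,T;\cA_p\times\cB_p\times\cA_p)$. All its terms have degree at least two, with bounds independent of $T$.

For $\lambda$ near $1$, let $\Phi_\lambda(v,Q)$ be the solution of \eqref{LS} with initial value $\lambda u_0$ and
\[
f=\dv\Sigma+(1-\lambda^{-1})\rho_0\partial_tv,\qquad R=(I-A)v.
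\]
By Proposition \ref{linear}, there is $\eta\in(0,\frac12)$, independent of $T$, such that $\Phi_\lambda$ is $\frac12$-Lipschitz on the ball of radius $\eta$ in $E_p(T)$ whenever $|\lambda-1|\le\eta$. Also $\|\Phi_\lambda(0)\|_{E_p(T)}\lesssim\|u_0\|_{\cB_p}$. For small $\varepsilon$, each $\Phi_\lambda$ therefore has exactly one fixed point in this ball. Taking $\lambda=1$ and $T=\infty$, we obtain a solution of \eqref{Lag} with
\begin{equation}\label{small}
\|(v,Q)\|_{E_p}\le C\|u_0\|_{\cB_p}\le\eta/2.
\end{equation}

\medskip\noindent\textbf{Step 2.} Time weights.

We use Angenent's parameter trick \cite{Ang}. The pair $\lambda(v,Q)(\lambda t)$ has flow $X(\lambda t)$, lies in the ball, and is a fixed point of $\Phi_\lambda$. By the implicit function theorem, it is a $C^1$ function of $\lambda$ with values in $E_p$. Its derivative at $\lambda=1$ is $\partial_t(tv,tQ)$, so
\[
\|\partial_t(tv,tQ)\|_{E_p}\le2\big\|\partial_\lambda\Phi_\lambda(v,Q)|_{\lambda=1}\big\|_{E_p}\lesssim\|u_0\|_{\cB_p}.
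\]
Together with \eqref{small}, this bounds $t\partial_tv$ in $\mathcal C_b(\cB_p)$, and both $t\nabla\partial_tv$ and $\partial_t(t\nabla v)$ in $L^1(\cA_p)$. Since $\nabla v\in L^1(\cA_p)$ forces $\liminf_{t\to0}t\|\nabla v\|_{\cA_p}=0$, it also bounds $t\nabla v$ in $L^\infty(\cA_p)$.

\medskip\noindent\textbf{Step 3.} Return to Eulerian coordinates.

We have $\partial_t\det DX=\tr(A\,Dv)=\dv(Av)=0$, and $\|DX-I\|_\infty\le\frac12$ for small $\varepsilon$. Thus $X(t)$ is a volume-preserving $C^1$ diffeomorphism and $A=(DX)^{-1}$. Define $(\rho,u,\pi)=(\rho_0,v,Q)\circ X^{-1}$. The chain rule, justified by regularizing $v$ in space, gives
\[
Du=(Dv\,A)\circ X^{-1},\qquad\dot u=(\partial_tv)\circ X^{-1},\qquad D\dot u=(D\partial_tv\,A)\circ X^{-1}.
\]
Testing \eqref{Lag} against $\phi\circ X$ and changing variables gives \eqref{INS}.

Lemma \ref{comp} applies to $\cB_p$ and $\cA_p$, and also to $\cA_q$ because $\frac3q\le1+\frac3p$. Lebesgue norms are preserved by $X$, and $u\cdot\nabla u\in L^1(\cB_p)$ by \eqref{AB}. All the asserted bounds and continuity properties now follow from Steps 1 and 2.

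\medskip\noindent\textbf{Step 4.} Uniqueness.

The spaces $E_p(T)$ increase with $p$, and Step 1 also applies with the exponent $\max\{p,4\}$ after decreasing $\varepsilon$. So we may assume $p>3$. Then Lemma \ref{comp}\,(a) applies to both $\cA_p$ and $\cB_p$.

Let $(\tilde\rho,\tilde u,\tilde\pi)$ be a strong solution with the same data, and let $T<\infty$. Since $\tilde u\in L^1(0,T;C_b^1)$, it has a volume-preserving, bi-Lipschitz $C^1$ flow $\tilde X$, and $\tilde\rho\circ\tilde X=\rho_0$. The linear equation $\partial_tD\tilde X=(D\tilde u\circ\tilde X)D\tilde X$ has its coefficient in $L^1(0,T;\cA_p)$, so $D\tilde X-I\in\mathcal C([0,T];\cA_p)$. Reversing Step 3, we see that $(\tilde v,\tilde Q)=(\tilde u,\tilde\pi)\circ\tilde X$ belongs to $E_p(T)$ and solves \eqref{Lag}.

Its norm in $E_p(T)$ is continuous in $T$ and tends to $\|u_0\|_{\cB_p}\le\eta/2$ as $T\to0$. As long as this norm is at most $\eta$, Step 1 gives $(\tilde v,\tilde Q)=(v,Q)$ on $(0,T)$, and then the norm is at most $\eta/2$. The two solutions therefore agree for all time.
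\end{proof}

\subsection{The time-decay estimate in $L^2$}

From now on $u_0\in\dot H^{-2\delta}$. Embedding \eqref{smooth} into the spaces with $p=6$ and interpolating, we get
\begin{equation}\label{kato}
t^{1/4}\|u\|_6+t^{1/2}\|u\|_\infty+t^{3/4}\|\nabla u\|_6+t\|\nabla u\|_\infty\lesssim\varepsilon,\qquad t\dot u\in L^4(L^6).
\end{equation}
Write $\mu=\mu(\rho)$ and $\sigma=\rho-1$. Both $\sigma$ and $\mu-1$ are bounded in $H^1\cap W^{1,3}\cap L^\infty$, uniformly in time.

The projected momentum $J=\PP(\rho u)=u+\PP(\sigma u)$ satisfies
\[
\partial_tJ-\Delta J=\PP\dv(H-\rho u\otimes u),\qquad H=2(\mu-1)\DD u-D(\sigma u).
\]
Its initial value obeys $\|J_0\|_{\dot H^{-2\delta}}\lesssim N$, because $\cA_2$ acts on $\dot H^{-2\delta}$. Duhamel's formula reads
\begin{equation}\label{duh}
J(t)=e^{t\Delta}J_0+\int_0^te^{(t-s)\Delta}\PP\dv H\,ds+\Lambda u(t),
\end{equation}
where $\Lambda z(t)=-\int_0^te^{(t-s)\Delta}\PP\dv(\rho u\otimes z)\,ds$. We shall use the standard kernel bound
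\begin{equation}\label{oseen}
\|e^{\tau\Delta}\PP\dv F\|_k\lesssim\tau^{-\frac12-\frac32(\frac1l-\frac1k)}\|F\|_l,\qquad1\le l\le k\le\infty.
\end{equation}

\begin{Lemma}\label{energy}
If $\varepsilon$ is small enough, then $\|u(t)\|_2\lesssim N(1+t^{-\delta})$ for $t>0$, and on $(0,\infty)$
\begin{equation}\label{EI}
\frac{d}{dt}\int\rho|u|^2dx+4\int\mu|\DD u|^2dx=0.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{kato}, $\|H(s)\|_{3/2}\lesssim\|u(s)\|_{W^{1,6}}\lesssim s^{-1/4}+s^{-3/4}$ and $\|\sigma u\|_2\lesssim t^{-1/4}$. So \eqref{duh} and \eqref{oseen} show that $g=u-\Lambda u$ satisfies
\[
\|g(t)\|_2\lesssim Nt^{-\delta}+1+t^{-1/2}+t^{-1/4}\lesssim N(1+t^{-\delta}).
\]
For $k=2$ and $k=6$ we also have
\[
\|\Lambda z(t)\|_k\lesssim\varepsilon\int_0^t(t-s)^{-3/4}s^{-1/4}\|z(s)\|_k\,ds.
\]
Since $\delta<\frac34$, for small $\varepsilon$ the operator $\Lambda$ has norm at most $\frac12$ for each of the Kato-type norms (see \cite{Kato}) $\sup_{t\le T}t^{1/4}\|z\|_6$ and $\sup_{t\le T}t^\delta\|z\|_2$, uniformly in $T$. The first norm gives $u=\sum_{n\ge0}\Lambda^ng$. The second then gives the $L^2$ bound.

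Next, write the momentum equation as
\begin{equation}\label{heat}
u_t-\Delta u=\PP\big(\dv(2(\mu-1)\DD u-u\otimes u)-\sigma\dot u\big).
\end{equation}
On a compact interval $K\subset(0,\infty)$, the right-hand side lies in $L^2(K;H^{-1})$, by \eqref{kato} and the $L^2$ bound. The theory of the heat equation gives $u\in\mathcal C(K;L^2)\cap L^2(K;H^1)$ and allows us to test with $u$:
\[
\frac12\frac d{dt}\|u\|_2^2+2\int\mu|\DD u|^2dx=-\int\sigma\dot u\cdot u\,dx.
\]
The last integrand belongs to $L^1(K\times\R^3)$. In Lagrangian coordinates its integral is $\int(\rho_0-1)\partial_tv\cdot v\,dy=\frac12\frac d{dt}\int\sigma|u|^2dx$, which proves \eqref{EI}.
\end{proof}

We now combine \eqref{EI} with \eqref{duh}, in the spirit of Wiegner \cite{Wie}.

\begin{Lemma}\label{L2}
If $\varepsilon$ is small enough, then $t^\delta\|u(t)\|_2\lesssim N$ for $t>0$, and $t^\delta\|u(t)\|_2\to0$ as $t\to\infty$.
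\end{Lemma}

\begin{proof}
Put $y(t)=\|\sqrt\rho\,u(t)\|_2$ and $Y(T)=\sup_{t\le T}t^\delta y(t)$. By Lemma \ref{energy}, $Y(T)\lesssim N(1+T^\delta)$, the function $y$ is nonincreasing, and
\begin{equation}\label{diss}
\|\nabla u\|_{L^2(t,\infty;L^2)}\lesssim y(t).
\end{equation}
Also $y\lesssim\|J\|_2$, since $y^2=\int J\cdot u\,dx$.

Each of $\|H\|_2$, $\|(\mu-1)\DD u\|_1$ and $\|\sigma u\|_{3/2}$ is at most $C\|\nabla u\|_2$. Using \eqref{oseen} and $\|\Delta e^{\tau\Delta}\|_{L^{3/2}\to L^2}\lesssim\tau^{-5/4}$, we obtain
\[
\|e^{\tau\Delta}\PP\dv H\|_2\lesssim\min\{\tau^{-1/2},\tau^{-5/4}\}\|\nabla u\|_2,
\]
and this kernel is integrable on $(0,\infty)$. In \eqref{duh}, use this bound for $s\ge1$. For $H$ on $s\le1$, and for $\Lambda u$, use \eqref{oseen} with $(l,k)=(\frac32,2)$. Averaging over $t\in(T/2,T)$ gives, for $T\ge2$,
\begin{equation}\label{avg}
y(T)\lesssim\|e^{T\Delta/2}J_0\|_2+T^{-3/4}\Big(1+\int_0^T\|u\|_2\|u\|_6\,ds\Big)+T^{-1}\int_1^T\|\nabla u\|_2\,ds.
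\end{equation}

By \eqref{kato} and $\delta<\frac34$, the first integral is at most $C\varepsilon T^{3/4-\delta}Y(T)$. By \eqref{diss} and $\delta>\frac12$, the second is at most $C\sum_{1\le2^n\le T}2^{n/2}y(2^n)\lesssim Y(T)$. Therefore
\[
T^\delta y(T)\le CN+C(\varepsilon+T^{\delta-1})Y(T).
\]
Choose $\varepsilon$ and $T_0\ge2$ so that $C(\varepsilon+T_0^{\delta-1})\le\frac12$. Then $Y(T)\le Y(T_0)+CN+\frac12Y(T)$ for every $T$, and so $Y(T)\lesssim N$.

It follows that $\int_1^\infty\|\nabla u\|_2\,ds<\infty$. Since $\|u\|_6\lesssim\|\nabla u\|_2$, both integrals in \eqref{avg} stay bounded as $T\to\infty$. Finally, $T^\delta\|e^{T\Delta/2}J_0\|_2\to0$ by dominated convergence in Fourier variables. Hence $T^\delta y(T)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (i) is contained in Proposition \ref{exist}. To prove (ii), let $T\ge1$. By Lemma \ref{L2} and \eqref{diss}, there is $s\in(T/4,T/2)$ with $\|\nabla u(s)\|_2\lesssim NT^{-\delta-1/2}$. Then \eqref{interp} gives
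\[
\|u(s)\|_{\cB_2}\lesssim NT^{-\delta-1/4}.
\]
The density $\rho(s)$ satisfies \eqref{standing}, and $\|\rho(s)-1\|_{B^{3/2}_{2,1}}+\|\nabla\mu(\rho(s))\|_r\lesssim1$. So there is $t_*\ge1$, with the stated dependence, such that for $T\ge t_*$ Proposition \ref{exist} applies to the data $(\rho(s),u(s))$ with the exponent pairs $(2,2)$ and $(\max\{p,2\},2)$. By uniqueness for the second pair, the solution obtained from the first is $u(s+\cdot)$.

Thus \eqref{smooth} holds with $p=2$ and initial time $s$. By interpolation, for $t\in[T,2T]$,
\[
T^{1/4}\|\nabla u(t)\|_2+T^{3/4}\|\nabla^2u(t)\|_2+T\|\dot u(t)\|_3+T\|\nabla\dot u\|_{L^4(T,2T;L^2)}\lesssim NT^{-\delta-1/4}.
\]
From \eqref{heat} and \eqref{kato} we deduce that
\[
\|u_t\|_2\lesssim\|\nabla^2u\|_2+\|\nabla\mu\|_3\|\nabla u\|_6+\|u\|_\infty\|\nabla u\|_2+\|\sigma\|_6\|\dot u\|_3\lesssim NT^{-\delta-1}.
\]
Similarly,
\[
\|\nabla u_t-\nabla\dot u\|_2\lesssim\|\nabla u\|_\infty\|\nabla u\|_2+\|u\|_\infty\|\nabla^2u\|_2\lesssim NT^{-\delta-3/2},
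\]
so H\"older's inequality in time gives $\|\nabla u_t\|_{L^2(T,2T;L^2)}\lesssim NT^{-\delta-1}$. Together with Lemma \ref{L2}, this proves \eqref{decay}.

Finally, let $t_0\ge t_*$. By Lemma \ref{L2}, $\sup_{t\ge t_0}t^{2\delta}\|u\|_2^2$ is at most $CN^2$ and tends to $0$ as $t_0\to\infty$. Using \eqref{decay} on the intervals $[2^nt_0,2^{n+1}t_0]$ and summing, we bound all the other terms of \eqref{Dt} by
\[
C(\delta_-)N^2\big(t_0^{-2\delta}+t_0^{-2(\delta-\delta_-)}\big).
\]
This proves the assertions about $\mathcal D$ and completes the proof. \qed

\end{document}
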